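\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand\CC{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cN{\mathcal{N}}
\newcommand\HH{\mathrm{H}}
\newcommand\Ag{\mathsf{A}_g}

\title[Closed orbits and good reduction]{Complete intersections: Closed orbits and good reduction}
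\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G35 (14M10, 14C34, 14K30, 11E72)}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Javanpeykar and Loughran that the Shafarevich conjecture holds for complete intersections of Hodge level at most $1$. A single arithmetic argument covers every case. Its geometric input is a family of abelian varieties over the space of defining equations, whose moduli map has finite unions of closed orbits as its fibres.
\end{abstract}

\maketitle
\tableofcontents

\thispagestyle{empty}

\section{Introduction}

Prescribing the primes of bad reduction is expected to leave only finitely many members in many families of varieties over a number field. Shafarevich \cite{Sha63} predicted this for curves of a given genus $g\geq 2$. Faltings \cite{Fal83} confirmed the prediction by first establishing its analogue for abelian varieties. Javanpeykar and Loughran conjectured the same behaviour for complete intersections of any fixed type, and proved the following \cite[Thm.~1.1]{JL17}.

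\begin{theorem}\label{thm:main}
Fix a number field $K$, a finite set $S$ of finite places of $K$, and integers $n\geq 1$ and $b\geq 0$. Up to $K$-linear isomorphism, only finitely many complete intersections of dimension $n$ over $K$ have Hodge level at most $1$, $n$th Betti number $b$ and good reduction outside $S$.
\end{theorem}

The terminology is that of \cite{JL17}. An isomorphism is \emph{linear} if it extends to the ambient projective space, and \emph{good reduction} asks for local models which are themselves smooth complete intersections of the same type. We recall the Hodge level in Section~\ref{sec:hodge}.

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. The original one divides into five cases:
\begin{itemize}
\item Quadrics, by the finiteness of torsors under orthogonal groups.
\item Cubic surfaces, by a theorem of Scholl \cite{Sch85}.
\item Intersections of two quadrics, by the unit equation.
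\item Plane cubics, by their Jacobians and a theorem on twists.
\item All other types, by an arithmetic Torelli theorem.
\end{itemize}
The last case rests on Benoist's separatedness theorem for the moduli stack \cite{Ben13}, Deligne's descent of the intermediate Jacobian to $\QQ$ \cite{Del72}, Flenner's infinitesimal Torelli theorem \cite{Fle86}, Griffiths's extension theorem for period maps, and the faithfulness of the action of automorphisms on cohomology.

Later work offers shortcuts. In \cite[Thm.~6.4]{JL21}, Borel's algebraicity theorem takes the place of Deligne's descent, and in \cite[Thm.~1.2]{JLM} cyclic covers are used to lower the dimension of a hypersurface. Combining these gives the shortest earlier route that we know. It still requires the moduli stack and its separatedness (for the twisting lemma \cite[Thm.~4.23]{JL21}), Flenner's theorem, and Faltings's theorem over finitely generated rings. It also leaves quadrics and intersections of two quadrics to separate arithmetic arguments.

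We work instead with the defining equations. For a type $T$, these form an open subset $U$ of an affine space, on which a connected linear algebraic group $G$ acts by changes of coordinates and of equations. We call a principally polarised abelian scheme over $U_\CC$ a \emph{Torelli family} if each fibre of its moduli map is a finite union of closed $G$-orbits. Theorem~\ref{thm:main} then splits into a statement of complex geometry and a statement of arithmetic.

\begin{theorem}\label{thm:geometry}
Every type of Hodge level at most $1$ admits a Torelli family.
\end{theorem}

\begin{theorem}\label{thm:arithmetic}
Suppose that the type $T$ admits a Torelli family, and let $K$ and $S$ be as above. Then the complete intersections of type $T$ over $K$ with good reduction outside $S$ fall into finitely many $K$-linear isomorphism classes.
\end{theorem}

We briefly describe the two proofs. For most types the Torelli family is the complex intermediate Jacobian. Here one needs an infinitesimal Torelli theorem, but only in the middle of the Hodge diamond. We prove this directly, from Bott's formula and one numerical inequality. Quadrics form a single orbit, so a constant family suffices for them. Every other type inherits a Torelli family through the maps
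$$f\mapsto f+z^d \qquad\text{and}\qquad (f_1,f_2)\mapsto \det(y_1f_1+y_2f_2).$$
For Theorem~\ref{thm:arithmetic}, Faltings's theorem confines the integral points of $U$ to finitely many closed orbits, and each closed orbit contributes finitely many twists. Closedness does the work of separatedness, and it comes for free from a dimension count. In particular, we need no information about automorphism groups.

Apart from textbook material and the classification of the types, we quote only Faltings's theorem over number fields, Borel's algebraicity theorem, and the finiteness of class numbers and of torsors for affine groups. No result of \cite{JL17} is used.

Many of the ingredients are due to others. The plan of combining Faltings's theorem with intermediate Jacobians is that of \cite{JL17}, and Borel's theorem is applied to such families in \cite{Del72} and \cite{JL21}. The argument of Section~\ref{sec:torelli} is Flenner's \cite{Fle86}, specialised to a range in which it becomes short. The map $f\mapsto f+z^d$ was used for cubic surfaces by Allcock, Carlson and Toledo \cite{ACT02}, and for good reduction in \cite{JLM}. The discriminant of a pencil also appears in \cite{JL17}. Counting arithmetic orbits by torsors is standard \cite{GMB13}, and Janbazi and Shankar \cite{JS25} treat ternary forms by combining Faltings's theorem with finiteness inside a complex orbit. What we add is the criterion of Theorem~\ref{thm:arithmetic} and the observation that every type of Hodge level at most $1$ meets it for elementary reasons.

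\subsection*{Outline of the paper}
Section~\ref{sec:geometry} introduces $U$ and $G$ and contains the infinitesimal Torelli theorem. We construct Torelli families in Section~\ref{sec:families}, which proves Theorem~\ref{thm:geometry}. All of the arithmetic is in Section~\ref{sec:good}, where we prove Theorems~\ref{thm:arithmetic} and~\ref{thm:main}.

\begin{con}
Number fields are subfields of $\Qbar\subset\CC$. We write $\OO_{K,S}$ for the ring of $S$-integers of $K$, and $\OO_v$ for the completed local ring at a finite place $v$.

A \emph{type} is a tuple $T=(d_1,\ldots,d_c;n)$ of integers with $c\geq1$, $n\geq 1$ and $2\leq d_1\leq\cdots\leq d_c$. It records the degrees of the equations and the dimension. As an auxiliary device we also allow the types $(d;0)$, which correspond to binary forms. We always put
$$N=n+c,\qquad r=N+1-(d_1+\cdots+d_c).$$

The coarse moduli variety of principally polarised abelian varieties of dimension $g$ is denoted by $\Ag$.
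\end{con}

\section{The geometry of complete intersections}\label{sec:geometry}

This section describes linear isomorphism classes as orbits and supplies the Hodge theory that we need.

\subsection{Equations and orbits}\label{sec:orbits}
Fix a type $T$. A tuple $f=(f_1,\ldots,f_c)$ of forms of degrees $d_1,\ldots,d_c$ in $x_0,\ldots,x_N$ has a zero scheme $X_f\subset\PP^N$. In the affine space over $\ZZ$ of all such tuples, let $U$ be the open subscheme on which the Jacobian matrix of $f$ has rank $c$ at every point of $X_f$. Over a field or a discrete valuation ring $R$, the smooth complete intersections of type $T$ are the schemes $X_f$ with $f\in U(R)$.

Let $\Gamma$ be the group scheme of invertible $c\times c$ matrices whose $(i,j)$ entry is a form of degree $d_i-d_j$ (and is zero if $d_i<d_j$). Put
$$G=\Gamma\rtimes\GL_{N+1}.$$
This is a smooth affine group scheme over $\ZZ$ with geometrically connected fibres. It acts on $U$, the first factor by matrix multiplication and the second by substitution.

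Over a field $k$, the forms $f_i$ minimally generate the homogeneous ideal of $X_f$, and any two such systems of generators differ by an element of $\Gamma(k)$. Hence $X_f$ and $X_{f'}$ are $k$-linearly isomorphic if and only if $f'\in G(k)f$.

From now on, an \emph{orbit} with no group specified is an orbit of $G(\CC)$ in $U(\CC)$, and \emph{closed} means Zariski closed in $U(\CC)$. Orbits are smooth, irreducible and locally closed. A tangent vector to $U_\CC$ at $f$ is a tuple $\dot f$ of forms of degrees $d_1,\ldots,d_c$. It is tangent to the orbit $Gf$ exactly when there are linear forms $\ell_0,\ldots,\ell_N$ with
\begin{equation}\label{eqn:tangent}
\dot f_i\equiv\sum_{j=0}^N\ell_j\frac{\partial f_i}{\partial x_j} \mod (f_1,\ldots,f_c)\qquad\text{for all } i.
\end{equation}

\subsection{Hodge theory}\label{sec:hodge}
Let $n\geq1$ and let $X=X_f$ with $f\in U(\CC)$. We recall some standard facts. The canonical bundle of $X$ is $\omega=\OO_X(-r)$. Every section of $\OO_X(t)$ is the restriction of a form of degree $t$, and $\HH^1(X,\OO_X)=0$ if $n\geq2$. When $n$ is odd, $\HH^n(X,\ZZ)$ is torsion free and primitive, and the cup product on it is unimodular.

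The \emph{Hodge level} is the largest $|p-q|$ for which $p+q=n$ and $\HH^{p,q}(X)\neq0$; it is $-\infty$ if $\HH^n(X,\CC)=0$. It depends only on $T$. By the classification of Deligne and Rapoport \cite[\S2]{Rap72}, the types of Hodge level at most $1$ are the following.
\begin{enumerate}
\item[(A)] The types $(2;n)$ and $(2,2;n)$ for all $n\geq 1$, together with $(3;1)$ and $(3;2)$.
\item[(B)] The types in the table below, where $n=2m+1$. These have Hodge level $1$.
\end{enumerate}
$$
\begin{array}{c|cccccc}
T & \text{curves of genus}\geq2 & (3;3)&(3;5)&(4;3)&(2,3;3)&(2,2,2;2m+1)\\ \hline
r & <0 & 2&4&1&1&2m-1\\
md_1 & 0 & 3&6&4&2&2m
\end{array}
$$
The table shows that every type in (B) satisfies
\begin{equation}\label{eqn:key}
n=2m+1\qquad\text{and}\qquad r<md_1.
\end{equation}

We obtain abelian schemes from the following form of Borel's algebraicity theorem; see \cite{Bor72} and \cite[4.4.3]{Del71}.

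\begin{theorem}[Borel]\label{thm:borel}
On a smooth complex variety, every principally polarised variation of $\ZZ$-Hodge structures of type $\{(-1,0),(0,-1)\}$ is the first homology of a principally polarised abelian scheme.
\end{theorem}

\subsection{An infinitesimal Torelli theorem}\label{sec:torelli}
In this subsection $T$ satisfies \eqref{eqn:key} and $X=X_f$ with $f\in U(\CC)$. Let $\Theta$ be the tangent bundle of $X$, let $E=\Theta_{\PP^N}|_X$, and let $\cN=\bigoplus_i\OO_X(d_i)$ be the normal bundle. The Kodaira--Spencer class $\kappa\in\HH^1(X,\Theta)$ of a tangent vector $\dot f$ is the coboundary of $\dot f|_X\in\HH^0(X,\cN)$ in the sequence
$$0\to\Theta\to E\to\cN\to0.$$
We start with a vanishing statement.

\begin{lemma}\label{lem:vanishing}
For $1\leq i\leq 2m$ we have $\HH^i(X,\wedge^iE\otimes\Sym^{2m-i}\cN\otimes\omega^2)=0$.
\end{lemma}

\begin{proof}
The bundle is a direct sum of bundles $\wedge^iE(a-2r)$, where $a$ is a sum of $2m-i$ of the degrees $d_1,\ldots,d_c$, repetitions being allowed. Suppose that $\HH^i$ of such a summand is non-zero. For $I\subset\{1,\ldots,c\}$ write $d_I=\sum_{j\in I}d_j$. The Koszul resolution of $\OO_X$ on $\PP^N$ provides a subset $I$ such that
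$$\HH^{i+|I|}\big(\PP^N,\wedge^i\Theta_{\PP^N}(a-2r-d_I)\big)\neq0.$$
Let $J$ be the complement of $I$. Since $\wedge^i\Theta_{\PP^N}=\Omega_{\PP^N}^{N-i}(N+1)$ and $N+1=r+d_I+d_J$, this group is
$$\HH^{i+|I|}\big(\PP^N,\Omega_{\PP^N}^{N-i}(a+d_J-r)\big).$$
Bott's formula \cite[Ch.~I, \S1.1]{OSS80} says that, for $0<q<N$, the group $\HH^q(\PP^N,\Omega^p(t))$ vanishes unless $q=p$ and $t=0$. Here $0<i+|I|\leq 2m+c<N$, so we obtain
$$|J|=2i-n\qquad\text{and}\qquad r=a+d_J.$$
The first equation forces $i\geq m+1$. The second then expresses $r$ as a sum of $(2m-i)+(2i-n)=i-1\geq m$ of the degrees. Thus $r\geq md_1$, contrary to \eqref{eqn:key}.
\end{proof}

\begin{proposition}\label{prop:torelli}
Suppose that cup product with the Kodaira--Spencer class $\kappa$ of $\dot f$ induces the zero map
$$\HH^m(X,\Omega_X^{m+1})\to\HH^{m+1}(X,\Omega_X^m).$$
Then $\dot f$ is tangent to the orbit of $f$.
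\end{proposition}

\begin{proof}
We first show that $\kappa=0$. The surjection $E\to\cN$ extends to an odd derivation of the algebra $\wedge E\otimes\Sym\cN$ which is zero on $\cN$. For each $p$ this gives the Koszul complex
$$C_p:\quad \wedge^pE\to\wedge^{p-1}E\otimes\cN\to\cdots\to\Sym^p\cN,$$
placed in degrees $0,\ldots,p$, which is a resolution of $\wedge^p\Theta$. For any line bundle $L$, the inclusion of the last term therefore induces a map
$$\HH^0(X,\Sym^p\cN\otimes L)\to\HH^p(X,\wedge^p\Theta\otimes L).$$
By the Leibniz rule, multiplication $C_m\otimes C_m\to C_{2m}$ is a morphism of complexes, once the differential of the second factor is multiplied by $(-1)^m$. It restricts to the usual products on $\wedge^m\Theta$ and on $\Sym^m\cN$. Hence the square
$$
\xymatrix{
\HH^0(X,\Sym^m\cN\otimes\omega)^{\otimes2}\ar[r]\ar[d] & \HH^0(X,\Sym^{2m}\cN\otimes\omega^2)\ar[d]\\
\HH^m(X,\wedge^m\Theta\otimes\omega)^{\otimes2}\ar[r] & \HH^{2m}(X,\wedge^{2m}\Theta\otimes\omega^2)
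}
$$
commutes up to sign.

The bundle $\Sym^m\cN\otimes\omega$ is a sum of line bundles $\OO_X(t)$ with $t\geq md_1-r>0$, and each summand of $\Sym^{2m}\cN\otimes\omega^2$ is a product of two of them. All sections of these line bundles are given by forms, so the top arrow is surjective. The right arrow is surjective too, because by Lemma~\ref{lem:vanishing} the other terms of $C_{2m}\otimes\omega^2$ contribute nothing to the hypercohomology in degree $2m$. It follows that the bottom arrow is surjective.

Under the identifications $\Omega_X^{n-p}=\wedge^p\Theta\otimes\omega$, contraction with a vector field becomes the exterior product, up to sign. The hypothesis thus says that $\kappa\wedge\alpha=0$ for all $\alpha\in\HH^m(X,\wedge^m\Theta\otimes\omega)$. Consequently $\kappa$ annihilates all products of two such classes, and so it annihilates
$$\HH^{2m}(X,\wedge^{2m}\Theta\otimes\omega^2)=\HH^{n-1}(X,\Theta^\vee\otimes\omega).$$
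Serre duality gives $\kappa=0$.

Therefore $\dot f|_X$ lifts to a section of $E$. To obtain \eqref{eqn:tangent}, it remains to see that every section of $E$ has the form $\sum_j\ell_j\,\partial/\partial x_j$. By the Euler sequence, this holds provided that
$$\HH^1(X,\OO_X)\to\HH^1(X,\OO_X(1))^{N+1}$$
is injective. For $n\geq2$ the source is zero. For $n=1$ we have $-r\geq1$, and the dual map is
$$\HH^0(X,\OO_X(-r-1))^{N+1}\to\HH^0(X,\OO_X(-r)),\qquad (u_j)\mapsto\sum_jx_ju_j.$$
This is surjective, since a form of positive degree lies in the ideal $(x_0,\ldots,x_N)$.
\end{proof}

\section{Torelli families}\label{sec:families}

Our goal here is Theorem~\ref{thm:geometry}. We treat the types in (B) first, and then deduce the result for those in (A).

\subsection{Definition and a criterion}
A principally polarised abelian scheme $\cA$ of relative dimension $g$ over $U_\CC$ has a moduli map $\varphi:U_\CC\to\Ag$. We write $F_f$ for the fibre of $\varphi$ through $f\in U(\CC)$, regarded as a closed subset of $U(\CC)$.

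\begin{definition}
We call $\cA$ a \emph{Torelli family} for $T$ if every $F_f$ is a finite union of closed orbits.
\end{definition}

This property can be checked on dimensions.

\begin{lemma}\label{lem:criterion}
The abelian scheme $\cA$ is a Torelli family if and only if $\varphi$ is constant on orbits and
\begin{equation}\label{eqn:dim}
\dim_fF_f\leq\dim Gf\qquad\text{for all } f\in U(\CC).
\end{equation}
\end{lemma}

\begin{proof}
A finite union of closed orbits coincides with $Gf$ near each of its points $f$, so the conditions are necessary. Conversely, let $Z$ be an irreducible component of a fibre. It is stable under $G(\CC)$, as $G_\CC$ is connected. By \eqref{eqn:dim}, every orbit in $Z$ has dimension $\dim Z$, and is therefore open and dense in $Z$. Any two of these orbits meet, so $Z$ is a single orbit. It is closed because the fibre is closed.
\end{proof}

\subsection{Intermediate Jacobians}

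\begin{proposition}\label{prop:B}
Every type in \textup{(B)} admits a Torelli family.
\end{proposition}

\begin{proof}
The only Hodge types in $\HH^n(X_f,\CC)$ are $(m+1,m)$ and $(m,m+1)$. So the lattices $\HH^n(X_f,\ZZ(m+1))$ form a variation of Hodge structures of type $\{(-1,0),(0,-1)\}$ on $U(\CC)$. It is principally polarised by the cup product, taken with the appropriate sign. Let $\cA$ be the abelian scheme given by Theorem~\ref{thm:borel}; its fibres are the intermediate Jacobians of the $X_f$. Its moduli map $\varphi$ is constant on orbits.

In an analytic neighbourhood of $f$, the map $\varphi$ lifts to a holomorphic period map $\tau$ with values in the Siegel upper half space. Since $\Sp_{2g}(\ZZ)$ has discrete orbits there, $F_f$ agrees near $f$ with the fibre of $\tau$. Hence $\dim_fF_f\leq\dim\ker d\tau_f$. By Griffiths's formula \cite[Ch.~10]{Voi02}, $d\tau_f(\dot f)$ is the map $\HH^{m+1,m}\to\HH^{m,m+1}$ given by cup product with the Kodaira--Spencer class of $\dot f$. Proposition~\ref{prop:torelli} now shows that $\ker d\tau_f$ is contained in the tangent space to $Gf$. This is \eqref{eqn:dim}, and Lemma~\ref{lem:criterion} applies.
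\end{proof}

\subsection{Cyclic covers and discriminants}
The next two lemmas produce new Torelli families by pull-back. In both proofs, $U$ belongs to the type in the conclusion and $U'$ to the type in the hypothesis.

\begin{lemma}\label{lem:cyclic}
Let $d\geq2$ and $n\geq0$. If $(d;n+1)$ admits a Torelli family, then so does $(d;n)$.
\end{lemma}

\begin{proof}
Let $z$ be a new variable. By the Jacobian criterion, $\sigma(f)=f+z^d$ defines a morphism $\sigma:U_\CC\to U'_\CC$. For complex hypersurfaces the orbits are those of the general linear group alone, since scalars can be absorbed into the variables. Thus $\sigma$ sends orbits into orbits. Pull back a Torelli family along $\sigma$. The resulting moduli map is constant on orbits, and near $f$ its fibre is the support of $\sigma^{-1}(Z')$, where $Z'$ is the orbit of $\sigma(f)$.

Let $\dot f$ be tangent to $\sigma^{-1}(Z')$ at $f$. Viewed as a form in $x_0,\ldots,x_N,z$, it is then tangent to $Z'$. By \eqref{eqn:tangent}, there are linear forms $\ell_j$ and $\ell$ in these variables and a scalar $\mu$ with
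$$\dot f=\sum_{j=0}^N\ell_j\frac{\partial f}{\partial x_j}+\ell z^{d-1}+\mu(f+z^d).$$
Setting $z=0$ shows that $\dot f$ is tangent to $Gf$. Hence \eqref{eqn:dim} holds, and we conclude by Lemma~\ref{lem:criterion}.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $n\geq1$. If $(n+3;0)$ admits a Torelli family, then so does $(2,2;n)$.
\end{lemma}

\begin{proof}
Identify quadratic forms with symmetric matrices and put $\delta(f)=\det(y_1f_1+y_2f_2)$, a binary form of degree $n+3$. It is classical that, for $f\in U(\CC)$, the form $\delta(f)$ has distinct roots and $f_1,f_2$ can be diagonalised simultaneously; see \cite[Prop.~2.1]{Rei72} or \cite[\S3.3]{Wit07}. So $\delta$ is a morphism $U_\CC\to U'_\CC$, and it sends orbits into orbits.

Suppose that $\delta(f)$ and $\delta(f')$ lie in the same orbit. After moving $f'$ by $\Gamma(\CC)=\GL_2(\CC)$, we may assume that they are proportional. After diagonalising each pair, we may also assume that
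$$y_1f_1+y_2f_2=\sum_j\lambda_j(y)x_j^2,\qquad y_1f'_1+y_2f'_2=\sum_j\lambda'_j(y)x_j^2$$
for linear forms $\lambda_j$ and $\lambda'_j$. The products $\prod_j\lambda_j$ and $\prod_j\lambda'_j$ are non-zero and proportional, so their factors agree up to order and scalars. Permuting and rescaling the $x_j$ therefore takes $f'$ to $f$.

Thus the preimage under $\delta$ of a closed orbit is empty or a closed orbit, and a Torelli family pulls back to a Torelli family.
\end{proof}

\subsection{Proof of Theorem \ref{thm:geometry}}
Proposition~\ref{prop:B} covers the types in (B). For $(2;n)$ the set $U(\CC)$ is a single orbit, so a constant elliptic curve is a Torelli family. For the other types in (A), Lemmas~\ref{lem:cyclic} and~\ref{lem:pencil} transport Torelli families along the chains
$$(3;3)\Rightarrow(3;2)\Rightarrow(3;1),\qquad (n+3;1)\Rightarrow(n+3;0)\Rightarrow(2,2;n).$$
Both chains start in (B), as a smooth plane curve of degree $n+3\geq4$ has genus at least $3$. \qed

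\section{Good reduction and closed orbits}\label{sec:good}

We now turn to the arithmetic. Throughout this section $K$ is a number field, $S$ is a finite set of finite places of $K$, and $T$ is an arbitrary type.

\subsection{Classical finiteness theorems}
We rely on three results, namely \cite[Satz~6]{Fal83}, \cite[Thm.~5.1]{Bor63} and \cite[Prop.~5.1]{GMB13}. The last two concern only affine groups.

\begin{theorem}[Faltings]\label{thm:faltings}
For each $g$, the principally polarised abelian varieties of dimension $g$ over $K$ with good reduction outside $S$ form finitely many isomorphism classes.
\end{theorem}

\begin{theorem}[Borel]\label{thm:class}
Let $H$ be a smooth affine group scheme over $\ZZ$, and let $\mathbb{A}_K^{\mathrm{fin}}$ be the ring of finite ad\`eles of $K$. Then $\prod_vH(\OO_v)\backslash H(\mathbb{A}_K^{\mathrm{fin}})/H(K)$ is finite.
\end{theorem}

\begin{theorem}[Gille--Moret-Bailly]\label{thm:torsors}
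A smooth affine group scheme over $\OO_{K,S}$ has only finitely many torsors over $\OO_{K,S}$, up to isomorphism.
\end{theorem}

\subsection{Good reduction and integral points}
As in \cite[\S4.2]{JL17}, a complete intersection $X$ of type $T$ over $K$ has \emph{good reduction at $v$} if it is $K$-linearly isomorphic to the generic fibre of a smooth complete intersection of type $T$ over the local ring at $v$. It has \emph{good reduction outside $S$} if this holds for all finite places $v\notin S$. By Section~\ref{sec:orbits}, in that case $X=X_f$ for some $f\in U(K)$, and for each $v\notin S$ there is an element $g_v\in G(K)$ with $g_vf\in U(\OO_v)$.

\begin{lemma}\label{lem:global}
There is a finite set $S'\supset S$ with the following property. Every complete intersection of type $T$ over $K$ with good reduction outside $S$ is $K$-linearly isomorphic to $X_f$ for some $f\in U(\OO_{K,S'})$.
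\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:class} to $G$, choose representatives for the double cosets, and take $S'\supset S$ so large that they are all integral outside $S'$. Let $f$ and the $g_v$ be as above. We may take $g_v=1$ for almost all $v$, since $f\in U(\OO_v)$ for almost all $v$. We also put $g_v=1$ for $v\in S$. Write the ad\`ele $(g_v)$ as $kt\gamma$, where $k\in\prod_vG(\OO_v)$, $t$ is one of the representatives, and $\gamma\in G(K)$. For every $v\notin S'$ we have
$$\gamma f=t_v^{-1}k_v^{-1}g_vf\in U(\OO_v),$$
so that $\gamma f\in U(\OO_{K,S'})$.
\end{proof}

\subsection{Twists}
The following lemma explains why we insist on closed orbits.

\begin{lemma}\label{lem:twists}
If $Z$ is a closed orbit, then $Z\cap U(\OO_{K,S})$ meets only finitely many $G(K)$-orbits.
\end{lemma}

\begin{proof}
We may assume that the intersection contains a point $f$, and we may enlarge $S$. The orbit of $f$ under $G_K$ is a subvariety of $U_K$ whose set of complex points is $Z$. It is therefore closed, and the orbit map onto it is smooth and surjective. Let $Y$ be its closure in $U_{\OO_{K,S}}$. After enlarging $S$, the map $g\mapsto gf$ is a smooth surjection $\pi:G_{\OO_{K,S}}\to Y$. In particular, the stabiliser $H=\pi^{-1}(f)$ is a smooth affine group scheme over $\OO_{K,S}$.

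As $Y$ is closed, every $f'\in Z\cap U(\OO_{K,S})$ lies in $Y(\OO_{K,S})$. Hence
$$\pi^{-1}(f')=\{g: gf=f'\}$$
is smooth and surjective over $\OO_{K,S}$, and is a right $H$-torsor. By Theorem~\ref{thm:torsors}, only finitely many isomorphism classes of torsors arise.

Finally, let $\theta:\pi^{-1}(f')\to\pi^{-1}(f'')$ be an isomorphism of torsors, and let $g$ be a $\Qbar$-point of $\pi^{-1}(f')$. The element $\theta(g)g^{-1}$ does not depend on $g$, so it is Galois invariant and lies in $G(K)$. It takes $f'$ to $f''$, which completes the proof.
\end{proof}

\subsection{Specialisation}
In order to apply Theorem~\ref{thm:faltings}, we need a Torelli family over a number field. Any Torelli family will do, so we simply specialise.

\begin{lemma}\label{lem:specialise}
If $T$ admits a Torelli family, then it admits one which is defined over a number field.
\end{lemma}

\begin{proof}
The given family, with its polarisation, descends to $U_R$ for some finitely generated $\Qbar$-algebra $R\subset\CC$. Put $B=\Spec R$ and let $\varphi:U\times B\to\Ag$ be the moduli map. The identity $\varphi(gf,t)=\varphi(f,t)$ holds over the generic point of $B$. It therefore holds everywhere, because $G\times U\times B$ is integral and $\Ag$ is separated.

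By semicontinuity of fibre dimensions, both sides of \eqref{eqn:dim} for the map $\varphi(\,\cdot\,,t)$ are constructible functions of $(f,t)$. So the locus in $U\times B$ where \eqref{eqn:dim} fails is constructible, and so is its image in $B$. By Lemma~\ref{lem:criterion}, this image omits the generic point. It therefore omits some $t\in B(\Qbar)$. By Lemma~\ref{lem:criterion} again, the specialisation at $t$ is a Torelli family. It is defined over $\Qbar$, hence over a number field.
\end{proof}

\subsection{Proof of Theorem \ref{thm:arithmetic}}
Let $S'$ be as in Lemma~\ref{lem:global}. It suffices to show that $U(\OO_{K,S'})$ meets only finitely many $G(K)$-orbits.

By Lemma~\ref{lem:specialise}, there is a Torelli family $\cA$ defined over a number field $L\supset K$. It spreads out to a principally polarised abelian scheme over $U_{\OO_{L,\Sigma}}$, for some finite set $\Sigma$ of finite places of $L$ which contains those above $S'$. For every $f\in U(\OO_{K,S'})$, the fibre $\cA_f$ is then a principally polarised abelian variety over $L$ with good reduction outside $\Sigma$. By Theorem~\ref{thm:faltings}, the moduli map takes only finitely many values on $U(\OO_{K,S'})$. This set is therefore contained in finitely many closed orbits, and Lemma~\ref{lem:twists} applies to each of them. \qed

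\subsection{Proof of Theorem \ref{thm:main}}
By Theorems~\ref{thm:geometry} and~\ref{thm:arithmetic}, we need only check that finitely many types occur. For fixed $n\geq2$ this is visible in the classification of Section~\ref{sec:hodge}. For $n=1$, adjunction gives
$$b-2=d_1\cdots d_c\Big(\sum_{i=1}^c(d_i-1)-2\Big).$$
If $b\neq2$, this bounds $d_1\cdots d_c$, and with it $c$ and the $d_i$. If $b=2$, the type is $(3;1)$ or $(2,2;1)$. \qed

\end{document}
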